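# Quantum Cosmology of the Chaplygin Gas at All Scale Factors: Exact Wave Packets of Optimal Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Wheeler–DeWitt equation of a flat Friedmann–Lemaître universe whose scalar field reproduces a barotropic fluid, keeping the full potential. The fluids include dust, dust with a cosmological constant, and the Chaplygin gas. We construct exact solutions on the whole minisuperspace which fulfill DeWitt's criterion at the big bang and follow the exact classical trajectory from a given scale factor $a_*$ to the infinite future. Their width never exceeds a constant times $\delta=(4\pi G\hbar/\mathcal V_*H_*)^{1/2}$, assumed small, where $\mathcal V_*$ and $H_*$ are the volume and the Hubble parameter at $a_*$. We also prove that no solution is narrower, apart from a constant factor. For the Chaplygin gas and for dust, the classical trajectory can therefore be followed down to scale factors of order $\hbar^{2/3}$ and no further. Finally, DeWitt's criterion turns out to be a single linear condition on a wave packet, while no nonzero solution vanishes at the big bang uniformly in the field.

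## I. Introduction

A quantum theory of cosmology has to say what becomes of the big bang, and it has to give back the classical universe at large scale factors. In geometrodynamics both questions concern the Wheeler–DeWitt equation [1,2]. A common test for the first is DeWitt's criterion that the wave function vanish at the singularity, although its significance is debated [3,4]. The second calls for wave packets concentrated on classical trajectories [5].

Steiner and Wöhr [6] combined the two requirements for a scalar field representing the Chaplygin gas [7]. They replaced the potential by an exponential near the big bang and by a constant at late times, and solved the two resulting equations separately. Stationary phase then showed that suitable packets are peaked on the classical field, at late times to leading order in $a^{-3}$. For dust their solution is exact. A solution for the full Chaplygin potential was left open, and no bound on the width of the packets was given.

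Related fluids have been treated with approximate potentials and WKB or Born–Oppenheimer methods [8,9]. Explicit packets are known for solvable potentials [10,11,12], and the potentials with exact solutions of constant modulus were recently classified [13]. General coherent-state estimates control bounded time intervals, or intervals of length of order $\ln(1/\hbar)$ [14]. They do not cover the infinite range of $\ln a$ needed here. Even classically the problem is delicate, since the fluid trajectory is a special solution of the scalar field model [15,16,17].

In this paper we keep the full potential and determine the smallest width with which a solution can follow the classical trajectory for all $a\ge a_*$. Up to constant factors it is $(\hbar/S_*)^{1/2}$, where $S_*$ is the Hamilton–Jacobi function on the trajectory at $a_*$. It is attained by exact solutions obeying DeWitt's criterion. We know of no earlier result of this kind.

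We use the Hamilton–Jacobi description of Salopek and Bond [18], multipliers of Morawetz type [19], and the modulated energy method of Brenier [20], which Salvi adapted to the Klein–Gordon equation [21]. The lower bound borrows the idea of a frequency-independent one-dimensional control estimate from Burq and Zworski [22]. What gives control for infinite time is the observation that the modulated energy decreases, up to an integrable quantum correction, when the sound speed of the fluid does not exceed that of light.

Sections II and III describe the model. In Sec. IV we derive a convergent series and balance laws for the exact equation, and in Sec. V we analyze DeWitt's criterion. The wave packets are constructed in Sec. VI and shown to be optimal in Sec. VII. Section VIII specializes to the Chaplygin gas and dust, and Sec. IX summarizes.

## II. The minisuperspace model

We take a flat universe of volume $\mathcal V=\mathcal V_0a^3$ with a homogeneous scalar field $\phi$ and potential $V$. With $c=1$ and $\kappa=8\pi G$, we introduce

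$$s=3\ln(a/a_0),\qquad y=\sqrt{3\kappa/2}\,\phi,\qquad (s,y)\in\mathbb R^2 .$$

These are three times the variables $x,\varphi$ of [6]. In the Laplace–Beltrami ordering used there, the Wheeler–DeWitt equation is

$$\hbar^2(\partial_s^2-\partial_y^2)\Psi+U\Psi=0,\qquad U=\frac{4\mathcal V_0^2}{3\kappa}\,a^6\,V(y). \tag{1}$$

For smooth $V$, smooth data on a line $s=\text{const}$ determine a unique smooth solution on $\mathbb R^2$, and supports spread with speed at most one. For compactly supported data the Klein–Gordon charge

$$Q=\int j\,dy,\qquad j=\hbar\,\mathrm{Im}(\bar\Psi\,\partial_s\Psi),$$

is independent of $s$. We write $u=s+y$, $v=s-y$ and $D_\pm=\partial_s\pm\partial_y$.

## III. The classical big bang model

We describe the fluid by a smooth function $\gamma(y)$ and set

$$\epsilon(y)=\epsilon(0)\exp\Big(2\int_0^y\gamma\Big),\qquad V=(1-\gamma^2)\,\epsilon,\qquad S=\frac{2\mathcal V_0}{\sqrt{3\kappa}}\,a^3\sqrt{\epsilon(y)} .$$

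Then $\partial_sS=S$ and $\partial_yS=\gamma S$. The functions $S_\pm=D_\pm S=(1\pm\gamma)S$ satisfy

$$S_+S_-=U,\qquad D_-S_+=D_+S_-=\vartheta S,\qquad \vartheta:=1-\gamma^2-\gamma' . \tag{2}$$

The first relation is the Hamilton–Jacobi equation of (1). Its characteristics are the classical trajectories $y_c(s)$,

$$\frac{dy_c}{ds}=-\gamma_c,\qquad \gamma_c:=\gamma(y_c). \tag{3}$$

Along them the energy density is $\epsilon$ and the pressure is $p=\epsilon-2V$. Hence

$$w=\frac p\epsilon=2\gamma^2-1,\qquad c_s^2=\frac{dp}{d\epsilon}=w+2\gamma'=1-2\vartheta .$$

The value of $S$ on the trajectory is $S_c=2\mathcal VH/\kappa$, and it increases according to $dS_c/ds=(1-\gamma_c^2)S_c$.

We make two assumptions.

**(H1)** $|\gamma|\le\bar\gamma<1$, and $\gamma',\gamma''$ are bounded.

**(H2)** $\gamma'\ge0$, and either $\inf\vartheta>0$ or the fluid is the Chaplygin gas.

Physically, $w\le c_s^2$, and both stay away from $1$, except that the Chaplygin gas has $c_s^2\to1$ in the far future.

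Every constant $w\in[-1,1)$ is allowed. In particular, dust is $\gamma=1/\sqrt2$. The generalized Chaplygin gas $p=-A/\epsilon^\alpha$ has

$$\gamma=\frac1{\sqrt2}\tanh\frac{(1+\alpha)y}{\sqrt2},\qquad \vartheta=\frac{1-\alpha}2+\alpha\gamma^2 ,$$

and is allowed for $-1<\alpha\le1$. The value $\alpha=0$ is dust with a cosmological constant. The value $\alpha=1$ is the Chaplygin gas, for which

$$\vartheta=\gamma^2,\qquad V=\frac{\sqrt A}{2}\Big[\cosh\sqrt2y+\frac1{\cosh\sqrt2y}\Big].$$

This is the full potential of [6,7].

Below, $c$ and $C$ denote positive constants depending only on the function $\gamma$. They do not depend on $\hbar$, on the trajectory or on the scale factor. Constants written $C'$ may depend on everything held fixed. Single integrals are over $y$ unless indicated.

## IV. The quantum big bang model

### A. Series solution starting from the big bang

On a past cone $\{u,v\le u_0\}$ we have $2|y|\le2u_0-u-v$. Since $U\le S^2\le S(0,0)^2e^{2s+2\bar\gamma|y|}$, it follows that

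$$0<U\le C'e^{(1-\bar\gamma)(u+v)} \tag{4}$$

on the cone. We may therefore define

$$(\mathcal T\Phi)(u,v)=\frac1{4\hbar^2}\int_{-\infty}^u\!du'\int_{-\infty}^v\!dv'\;U\Phi$$

for continuous $\Phi$ bounded on past cones. By induction, on each such cone,

$$|\mathcal T^n\Phi|\le\frac{\big(C'e^{(1-\bar\gamma)(u+v)}\big)^n}{(n!)^2}\,\sup|\Phi| .$$

Let $\Psi$ solve (1) and be bounded on past cones. Then $\partial_u\partial_v(\Psi+\mathcal T\Psi)=0$, so $\Psi+\mathcal T\Psi=f_1(u)+f_2(v)$. Iteration gives

$$\Psi=\sum_{n=0}^\infty(-\mathcal T)^n\big[f_1(u)+f_2(v)\big], \tag{5}$$

which converges uniformly on every past cone, and hence throughout minisuperspace. In particular, on each cone,

$$\Psi=f_1(s+y)+f_2(s-y)+O\big(a^{6(1-\bar\gamma)}\big). \tag{6}$$

### B. Balance laws at arbitrary scale factor

For a solution of (1), put $\psi_\pm=\hbar D_\pm\Psi/S_\pm$. The equation becomes $\hbar D_\mp(S_\pm\psi_\pm)=-U\Psi$. Using (2), we compute

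$$D_\mp(S_\pm|\psi_\pm|^2)=-\vartheta S|\psi_\pm|^2-\frac{2U}\hbar\mathrm{Re}(\bar\Psi\psi_\pm),$$

$$D_\pm(S_\mp|\Psi|^2)=\vartheta S|\Psi|^2+\frac{2U}\hbar\mathrm{Re}(\bar\Psi\psi_\pm).$$

Adding these removes the terms of order $1/\hbar$:

$$D_\mp(S_\pm|\psi_\pm|^2)+D_\pm(S_\mp|\Psi|^2)=-\vartheta S\,(|\psi_\pm|^2-|\Psi|^2). \tag{7}$$

We introduce the densities

$$\rho=\frac14\sum_\pm S_\pm(|\psi_\pm|^2+|\Psi|^2),\qquad k=\frac14\sum_\pm S_\pm|\psi_\pm-i\Psi|^2=\rho-j,$$

$$\mu=\frac S4(|\psi_+|^2-|\psi_-|^2),\qquad \ell=\frac S4(|\psi_+|^2+|\psi_-|^2-2|\Psi|^2),\qquad n=\frac S4|\psi_+-\psi_-|^2 .$$

The sum and the difference of the two equations (7) read

$$\partial_s\rho-\partial_y\big[\gamma\rho+(1-\gamma^2)\mu\big]=-\vartheta\ell, \tag{8}$$

$$\partial_s(\mu+\gamma\ell)-\partial_y(\ell+\gamma\mu)=-\vartheta\mu . \tag{9}$$

Next, $q=\mathrm{Re}(\bar\Psi\,\hbar D_+\Psi)$ obeys $\hbar D_-q=U[\mathrm{Re}(\bar\psi_-\psi_+)-|\Psi|^2]$. Therefore

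$$\ell=n+\frac{\hbar}{2(1-\gamma^2)S}\,D_-q,\qquad |q|\le2\rho . \tag{10}$$

Factoring differences of squares and using (H1) gives the pointwise bounds

$$|j|\le\rho,\qquad S|\Psi|^2\le2\rho,\qquad n\le Ck,\qquad |\mu|\le C\sqrt{\rho n},\qquad |\ell|+\big|\rho-S|\Psi|^2\big|\le C\sqrt{\rho k}. \tag{11}$$

The density $k$ is the modulated energy. Up to constant factors it equals

$$S^{-1}\big(|\hbar\partial_s\Psi-iS\Psi|^2+|\hbar\partial_y\Psi-i\gamma S\Psi|^2\big),$$

so it measures the deviation of the momenta from those of the classical fluid.

## V. DeWitt's criterion at the big bang

As in [6], DeWitt's criterion means that $\Psi(s,y)\to0$ as $s\to-\infty$ for each fixed $y$. We show that, for a wave packet, this is one linear condition.

Let the data at $s=s_*$ be smooth and supported in $|y|\le R$. For $s\le s_*$ the solution is supported in the past cone with $u_0=s_*+R$, and Duhamel's formula gives

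$$\Psi(s,y)=\Psi^{\rm free}(s,y)-\frac1{2\hbar^2}\int_s^{s_*}\!ds'\int_{|y'-y|\le s'-s}\!dy'\;U\Psi . \tag{12}$$

Here $\Psi^{\rm free}$ is d'Alembert's solution with the same data. It is bounded, and it equals $-\frac12\int\partial_s\Psi(s_*,y')\,dy'$ once $s_*-s>R+|y|$.

By (4), the integral of $U(s',\cdot)$ over the support is at most $C'(u_0-s')e^{2(1-\bar\gamma)s'}$, which is integrable in $s'$. Gronwall's inequality then shows that $\Psi$ is bounded for $s\le s_*$. Thus (5) applies, and the linear functional

$$\mathcal A[\Psi]=-\frac12\int\partial_s\Psi(s_*,y)\,dy-\frac1{2\hbar^2}\iint_{s\le s_*}U\Psi\,ds\,dy$$

is well defined. The integral in (12) omits only points with $u'<u$ or $v'<v$. Hence (4) yields, for $s_*-s>R+|y|$,

$$|\Psi(s,y)-\mathcal A[\Psi]|\le C'\big(e^{(1-\bar\gamma)u}+e^{(1-\bar\gamma)v}\big). \tag{13}$$

So *DeWitt's criterion holds if and only if $\mathcal A[\Psi]=0$.* In that case $\Psi=O(a^{3(1-\bar\gamma)})$ at fixed field. The wave function then also tends to zero along every trajectory (3), because $u,v\to-\infty$ on it.

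The criterion cannot be strengthened to uniform vanishing. Suppose that any smooth solution satisfies $\sup_y|\Psi(s,y)|\to0$ as $s\to-\infty$. It is then bounded on past cones. By (6), $f_1(u)+f_2(v)\to0$ as $v\to-\infty$ at fixed $u$, and likewise with $u$ and $v$ exchanged. Both functions are therefore constant, with sum zero, and (5) gives $\Psi\equiv0$.

## VI. Exact wave packets in the semiclassical limit

Fix a trajectory $y_c$ and a scale factor $a_*$, corresponding to $s=s_*$. Put

$$z=y-y_c(s),\qquad \delta^2=\frac{\hbar}{S_c(s_*)}=\frac{4\pi G\hbar}{\mathcal V_*H_*}.$$

We measure concentration with $S|\Psi|^2$, the usual semiclassical probability density [23]. For $|z|\le1$ the weight $S$ differs from $S_c$ by at most a factor $e$. We say that $\Psi$ *follows the trajectory with accuracy $\Delta$* on an interval $J$ if, for every $s\in J$,

$$\frac12\le\int S|\Psi|^2\le2,\qquad \int\min(z^2,1)\,S|\Psi|^2\le\Delta^2 . \tag{14}$$

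The aim of this Section is the following result.

**Existence.** *Assume (H1) and (H2). There are $\delta_0,C>0$, depending only on $\gamma$, such that for $\delta\le\delta_0$ Eq. (1) has a smooth solution on $\mathbb R^2$ which fulfills DeWitt's criterion, has $Q=1$, and satisfies for all $s\ge s_*$*

$$\Big|\int S|\Psi|^2-1\Big|\le C\delta,\qquad \int\min(z^2,1)\,\rho\le C\delta^2,\qquad \int k\le C\delta^2 . \tag{15}$$

*In particular, it follows the trajectory on $[s_*,\infty)$ with accuracy $C\delta$.*

### A. Construction

Fix a two-dimensional subspace of $C_c^\infty(-1,1)$. For $f$ in this subspace, solve (1) with the data

$$\Psi=(\delta S)^{-1/2}f(z/\delta)\,e^{iS/\hbar},\qquad \hbar\,\partial_s\Psi=iS\Psi\qquad\text{at }s=s_* . \tag{16}$$

Complex conjugation gives the opposite sign of the phase, so that choice is immaterial.

The map $f\mapsto\mathcal A[\Psi]$ is linear. We choose $f$ in its kernel with $\int|f|^2=1$. Then DeWitt's criterion holds and $Q=1$. Moreover $\int|f'|^2\le C$, since the subspace is fixed and finite-dimensional.

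At $s=s_*$ we have

$$\psi_\pm-i\Psi=\pm\frac{\hbar}{S_\pm}(\delta S)^{-1/2}e^{iS/\hbar}\Big(\frac{f'}\delta-\frac\gamma2f\Big).$$

Consequently $E(s):=\int k=\int\rho-1$ starts at

$$E(s_*)\le\frac{C\hbar^2}{S_c(s_*)^2\,\delta^2}=C\delta^2 .$$

For $s\ge s_*$ the support lies in $|y-y_c(s_*)|\le1+s-s_*$. There (H1) implies

$$\frac\hbar S\le e\,\delta^2\,e^{-(1-\bar\gamma)(s-s_*)} . \tag{17}$$

Let $h(s,y)$ be a Lipschitz function with $|h|+|\nabla h|\le C$. Multiply (10) by $h$ and integrate by parts once. The boundary and bulk integrands are both bounded by $C(\hbar/S)\rho$, and (17) is integrable in $s$. Thus

$$\Big|\int_{s_*}^s\!ds'\int h\,(\ell-n)\Big|\le C\delta^2\sup_{[s_*,s]}(1+E). \tag{18}$$

### B. Concentration of the momenta

Integrating (8) and using (18) with $h=\vartheta$, we obtain

$$E(s)+\int_{s_*}^s\!ds'\int\vartheta n\le C\delta^2+C\delta^2\sup_{[s_*,s]}(1+E).$$

Here $\vartheta\ge0$, which is the condition $c_s^2\le1$. For small $\delta_0$ the supremum can be absorbed on the left, giving

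$$\sup_{s\ge s_*}E+\int_{s_*}^\infty\!ds\int\vartheta n\le C\delta^2 . \tag{19}$$

With (11), this proves the first and third bounds in (15). It also bounds the right side of (18) by $C\delta^2$ for all $s\ge s_*$.

### C. Concentration of the field

Let $\Omega(z)=\frac16[1-(1-z^2)^3]$ for $|z|\le1$, and $\Omega=\frac16$ otherwise. For $|z|\le1$,

$$\Omega'=z(1-z^2)^2,\qquad \Omega''=(1-z^2)(1-5z^2).$$

Thus $\Omega''$ is Lipschitz on $\mathbb R$, $\Omega'^2\le6\Omega$, and $\frac16\min(z^2,1)\le\Omega\le\frac12\min(z^2,1)$. Define

$$X=\int\Omega\rho,\qquad Y=\int\Omega'(\mu+\gamma\ell).$$

It remains to prove $X\le C\delta^2$. This holds at $s_*$ by (16). Since $\partial_sz=\gamma_c$, Eqs. (8) and (9) give

$$\dot X=-\int\Omega'\big[(\gamma-\gamma_c)\rho+(1-\gamma^2)\mu\big]-\int\Omega\vartheta\ell,$$

$$\dot Y=-\int\Omega''\big[(\gamma-\gamma_c)\mu+(1-\gamma\gamma_c)\ell\big]-\int\Omega'\vartheta\mu,$$

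where a dot denotes $d/ds$. Subtracting, and using $1-\gamma^2-\vartheta=\gamma'$, we find

$$\dot X-\dot Y=-\int\Omega'(\gamma-\gamma_c)\rho+\int\big[\Omega''(\gamma-\gamma_c)-\Omega'\gamma'\big]\mu+\int h\ell, \tag{20}$$

with $h=\Omega''(1-\gamma\gamma_c)-\Omega\vartheta$.

The first two integrands vanish for $|z|>1$. For $|z|\le1$ put

$$b=|z|(1-z^2),\qquad \sigma=\int_0^1\gamma'(y-\tau z)\,d\tau\in[0,1],$$

so that $\gamma-\gamma_c=\sigma z$, and set $b=0$ elsewhere. The first term of (20) is then $-\int\sigma b^2\rho$.

Let $K=\max(1,\sup|\gamma''|)$. For $0\le\tau\le\gamma'(y)/2K$ we have $\gamma'(y-\tau z)\ge\gamma'(y)/2$. Since $\gamma'\ge0$ everywhere, $\sigma\ge\gamma'(y)^2/4K$. The bracket in (20) is therefore at most $Cb\sqrt\sigma$ in modulus. By (11), the second term is at most

$$\frac12\int\sigma b^2\rho+C\int_{|z|\le1}n .$$

For the last term, write $\int h\ell=\int hn+\dot P$ with $P(s_*)=0$. Then $|P|\le C\delta^2$ by (18). Also $h\le0$ for $|z|>1$.

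The function $L=X-Y-P$ thus obeys

$$\dot L\le-\frac12\int\sigma b^2\rho+C\int_{|z|\le1}n . \tag{21}$$

By (11) we have $|Y|\le C\sqrt{XE}$, so

$$\frac12X-C\delta^2\le L\le\frac32X+C\delta^2 . \tag{22}$$

If $\inf\vartheta>0$, the last term of (21) has total integral at most $C\delta^2$ by (19). Hence $X\le C\delta^2$ for all $s\ge s_*$, as required.

### D. The far future of the Chaplygin gas

For the Chaplygin gas $\vartheta=\gamma^2$ vanishes at $y=0$, which the trajectory approaches. A further argument is needed.

Let $s_1$ be the first time $s\ge s_*$ with $|y_c|\le\frac14$. While $|y_c|\ge2$, we have $\vartheta\ge\gamma(1)^2$ on $|z|\le1$. The time spent in $\frac14\le|y_c|\le2$ is at most $2/\gamma(\frac14)$, and during it we use $\int n\le CE$. Equations (19), (21) and (22) therefore give $X\le C\delta^2$ on $[s_*,s_1]$.

Choose a smooth even function $\Xi(y)$, nondecreasing in $|y|$, equal to $0$ for $|y|\le\frac13$ and to $1$ for $|y|\ge\frac12$. Put $N=\int\Xi\rho$. At $s_1$ we have $|z|\ge\frac1{12}$ on the support of $\Xi$, so $N(s_1)\le CX(s_1)\le C\delta^2$. By (8),

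$$\dot N=-\int\Xi'\big[\gamma\rho+(1-\gamma^2)\mu\big]-\int\Xi\vartheta\ell .$$

Now $\Xi'\gamma\ge\gamma(\frac13)|\Xi'|$ and $|\Xi'|\le C\vartheta$. With $|\mu|\le C\sqrt{\rho n}$, this gives

$$\dot N\le C\int\vartheta n-\int\Xi\vartheta(\ell-n).$$

Equations (18) and (19) imply $N\le C\delta^2$ for all $s\ge s_1$.

For $s\ge s_1$ and $|z|\le\frac34$, both $y$ and $y_c$ lie in $[-1,1]$. Hence $\sigma\ge\gamma'(1)>0$ and $\sigma b^2\ge c\,\Omega$. For $|z|\ge\frac34$ we have $\Xi=1\ge\Omega$. Thus $X\le C\int\sigma b^2\rho+N$, and (21) and (22) give

$$\dot L\le-cL+C\delta^2\qquad(s\ge s_1).$$

It follows that $L$, and hence $X$, stays below $C\delta^2$.

This completes the derivation of (15). The Klein–Gordon density is concentrated in the same way, because $|j|\le\rho$. Its negative part is bounded by $k$, and so has total weight at most $C\delta^2$.

## VII. The smallest possible width

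We now show that the order $\delta$ cannot be improved, whatever boundary condition is imposed.

**Optimality.** *Assume (H1), and let $\delta>0$ be arbitrary. If a smooth solution of (1) follows the trajectory on $[s_*,s_*+1]$ with accuracy $\Delta$, then*

$$\Delta\ge c\,\min(\delta,1). \tag{23}$$

### A. Coordinates adapted to the trajectory

Since $|\dot y_c|\le\bar\gamma<1$, both $u$ and $v$ parametrize the whole trajectory. Define $\xi(u)$ and $\eta(v)$ by requiring that each equal $S_c(s)/S_c(s_*)$ on it. Put $T=(\xi+\eta)/2$ and $Z=(\xi-\eta)/2$. The trajectory is then $Z=0$. With $m=\delta^{-2}$ and $\Phi=S_c(s_*)^{1/2}\Psi$, Eq. (1) becomes

$$(\partial_T^2-\partial_Z^2+m^2W)\Phi=0,\qquad W=W_+W_-,$$

$$W_+=\frac{S_+}{S_c(s_*)\,\xi'(u)},\qquad W_-=\frac{S_-}{S_c(s_*)\,\eta'(v)} .$$

By (3), $W_\pm=1$ on the trajectory. By (2), $D_\mp\ln W_\pm=\vartheta/(1\pm\gamma)$.

The tangent to the trajectory is proportional to $(1-\gamma)D_++(1+\gamma)D_-$, and it annihilates $\ln W_-$. Hence $D_-\ln W_-=-\vartheta/(1+\gamma)$ there, and so $D_-W=0$. As $W=1$ along the trajectory, its whole gradient vanishes on it.

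Consider the strip $s_*\le s\le s_*+1$, $|z|\le1$. By (H1), the coordinate change and its inverse have first derivatives bounded by $C$ there, and $W$ has second derivatives bounded by $C$. Therefore, on the strip,

$$c|z|\le|Z|\le C|z|,\qquad |W-1|\le CZ^2 .$$

The trajectory covers a $T$-interval of length at least $1-\bar\gamma^2$. The strip thus contains a rectangle $\mathcal R=I\times[-r_0,r_0]$ with $|I|\ge c$ and $c\le r_0\le1$. Choose $\chi\in C_c^\infty(I)$ equal to $1$ on the middle half of $I$, with $|\chi|+|\chi'|+|\chi''|\le C$. The part of $\mathcal R$ where $\chi=1$ contains a set $\{s\in J',\ |z|\le r_1\}$ with $|J'|\ge c$ and $c\le r_1\le1$.

If $\Delta\ge r_1/2$, then (23) holds. Otherwise (14) gives $\int_{|z|\le r_1}S|\Psi|^2\ge\frac14$. In the norm of $L^2(\mathcal R)$ we then have

$$\|\chi\Phi\|\ge c,\qquad \|\Phi\|\le C,\qquad \|Z\Phi\|\le C\Delta . \tag{24}$$

### B. A one-dimensional estimate

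For every real $\lambda$, every $r>0$ and every smooth $g$, we claim that, in $L^2$ norms,

$$\|g\|_{|Z|<r}\le C\|g\|_{r<|Z|<2r}+\frac{Cr^2}{1+r\sqrt{|\lambda|}}\,\|g''+\lambda g\|_{|Z|<2r}. \tag{25}$$

By scaling it suffices to take $r=1$. As a fundamental solution, use $\sin(\sqrt\lambda|Z|)/2\sqrt\lambda$ for $\lambda\ge-1$, and $-e^{-\sqrt{-\lambda}|Z|}/2\sqrt{-\lambda}$ for $\lambda<-1$. It is bounded by $C/(1+\sqrt{|\lambda|})$ on $|Z|\le4$. Subtracting its convolution with the restriction of $g''+\lambda g$ to $(-2,2)$ reduces the claim to the case $g''+\lambda g=0$.

If $\lambda\le0$, then $|g(Z)|^2+|g(-Z)|^2$ is even and convex. It is therefore nondecreasing in $|Z|$, which proves (25).

If $\lambda>0$, the even and odd parts of $g$ are orthogonal on symmetric sets. It suffices to treat $\cos\sqrt\lambda Z$ and $\sin\sqrt\lambda Z$ separately. For each, the ratio $\int_0^1|g|^2/\int_1^2|g|^2$ is continuous in $\lambda$ and has finite limits at $0$ and $\infty$. It is thus bounded, and (25) follows.

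### C. The lower bound

The function $\chi\Phi$ satisfies

$$(\partial_Z^2-\partial_T^2-m^2)(\chi\Phi)=m^2(W-1)\chi\Phi-2\partial_T(\chi'\Phi)+\chi''\Phi .$$

Take the Fourier transform in $T$, with frequency $\omega$, and apply (25) with $\lambda=\omega^2-m^2$ and $2r\le r_0$. Since $|\omega|\le m+\sqrt{|\lambda|}$, we have

$$\frac{r^2|\omega|}{1+r\sqrt{|\lambda|}}\le mr^2+r .$$

Plancherel's theorem then gives

$$\|\chi\Phi\|_{|Z|<r}\le C\|\chi\Phi\|_{r<|Z|<2r}+C(m^2r^4+mr^2+r)\|\Phi\| .$$

By (24), the norm of $\chi\Phi$ on $r<|Z|<r_0$ is at most $C\Delta/r$. Hence

$$c\le\frac{C\Delta}r+C(m^2r^4+mr^2+r).$$

Choose $r=\beta\min(\delta,1)$ with $\beta\le r_0/2$. The last bracket is then at most $3\beta$. For $\beta$ small enough, depending only on $\gamma$, that term can be absorbed on the left. This proves (23).

Together with Sec. VI, we have shown that for $\delta\le\delta_0$ the best accuracy attainable on $a\ge a_*$ lies between $c\delta$ and $C\delta$. This is true with or without DeWitt's criterion.

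## VIII. The Chaplygin gas and pure dust

For the Chaplygin gas $\epsilon=\sqrt{A+B/a^6}$, and the trajectory is $\sinh\sqrt2y_c=\pm\sqrt{B/A}\,a^{-3}$. Thus

$$S_c=\frac{2\mathcal V_0}{\sqrt{3\kappa}}\,(Aa^{12}+Ba^6)^{1/4},\qquad \delta=\Big(\frac{\hbar\sqrt{3\kappa}}{2\mathcal V_0}\Big)^{1/2}(Aa_*^{12}+Ba_*^6)^{-1/8}. \tag{26}$$

A single exact solution follows this trajectory from the dust era, through the onset of acceleration, into the infinite future. The constants in (15) and (23) are independent of $A$ and $B$.

For pure dust, (26) holds with $A=0$. Then $S_c=Mt$, where $M=\mathcal V_0\sqrt B$ is the total mass and $t$ is cosmic time. The optimal accuracy from time $t_*$ onward is of order $\sqrt{\hbar/Mt_*}$.

In both models $\delta$ reaches one, to leading order for small $\hbar$, at

$$a_\hbar=\Big(\frac{3\kappa\hbar^2}{4\mathcal V_0^2\sqrt B}\Big)^{1/3},$$

that is, at $t=\hbar/M$. By (23), no solution follows the trajectory with small accuracy on any unit interval of $s$ below $a_\hbar$. Equation (6) describes what happens as $a\to0$. The wave function becomes a sum of free waves along $|dy/ds|=1$, which corresponds to $w=1$ and not to dust. This is the quantum counterpart of the kinetic domination of generic classical solutions [17,24].

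The lower bound also limits the late-time correspondence found in [6]. For the Chaplygin gas $|y_c|$ decays like $a^{-3}$, whereas the minimal width decays only like $\hbar^{1/2}a^{-3/2}$. For

$$a^3\gg\frac{\mathcal V_0B}{\hbar\sqrt\kappa\,A^{3/4}},$$

every accuracy attainable on a unit interval of $s$ therefore exceeds the classical field itself. The packet of Sec. VI remains within $C\delta$ of the trajectory, but no solution resolves the decay law $\phi\propto a^{-3}$ in this range.

## IX. Summary and discussion

We have treated the Wheeler–DeWitt equation with the exact potential of the Chaplygin gas, and of every fluid obeying (H1) and (H2). The data (16) define solutions on the whole minisuperspace, represented by the convergent series (5). They vanish at the big bang in DeWitt's sense and obey the bounds (15), in both field and momenta, for all $a\ge a_*$. The lower bound (23) shows that their width is of optimal order. The two limiting solutions of [6] are thereby replaced by one exact solution with a sharp error estimate.

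DeWitt's criterion proves to be a weak requirement in these models. It removes one dimension from the space of wave packets and does not affect the attainable accuracy. Our packets satisfy it and still carry $Q=1$ at arbitrarily small $a$. Its uniform version admits only $\Psi=0$. We therefore do not claim that the singularity is resolved in a probabilistic sense.

Some questions remain open. We have not optimized the constants or constructed a physical Hilbert space, and we have used one factor ordering. The existence result also stops at the Chaplygin gas. For $\alpha>1$ the sound speed exceeds one at late times, the trajectory ends on a maximum of $V$, and (19) is no longer available. We expect that no solution can then follow the trajectory closely for all time, but we have not proved this.
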